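# Level-by-Level Analyses Cannot Reach the Optimal Metric Distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal metric distortion of randomized voting rules lies between $2.1126$ and $2.1248$. The biased metric framework writes both sides of a distortion guarantee as integrals over distance levels, and its simplified constraints compare the two sides one level at a time. Charikar, Ramakrishnan, Wang, and Wu asked what distortion these constraints can certify.

We show that they cannot certify distortion below $2.155$, whichever voting rule is used. The simplification is therefore strictly lossy: every proof of an optimal or nearly optimal bound must trade slack between levels. The constraints are equivalent to a tail bound on the voters' regret, so this also separates the best tail guarantee from the best average guarantee. The separation already appears for fourth moments.

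This falls short of determining the optimal distortion, and it moves neither end of the interval $[2.1126, 2.1248]$.

## 1 Introduction

In metric voting, voters and candidates lie in an unknown metric space, and each voter ranks the candidates by distance. A rule sees only the rankings and outputs a lottery. Its *distortion* is the worst-case ratio between the expected average distance from the voters to the winner and that of the best candidate [ABE+18]. Deterministic rules can achieve distortion $3$ and no better [ABE+18, GHS20, KK22].

**The remaining gap for randomized rules.** Charikar and Ramakrishnan [CR22] proved a lower bound of $2.1126$. Charikar, Ramakrishnan, Wang, and Wu [CRWW24] gave the first upper bound below $3$, namely $2.753$. Frank [Fra26] and Ye [Ye26] lowered it to $2.5$, Shah [Sha26] to $2.1441$, and Cai et al. [CFH+26] to $2.1248$.

**Comparing costs level by level.** These upper bounds all use the *biased metrics* of [CR22]. In that framework, a lottery has distortion at most $1+2\lambda$ exactly when an inequality $\int_0^\infty \ell(t)\,dt\le\lambda\int_0^\infty r(t)\,dt$ holds for every biased metric. Here $\ell(t)$ is the probability that a voter's distance to the winner exceeds her distance to the optimum by more than $t$. The quantity $r(t)$ is the fraction of voters farther than $t/2$ from the optimum.

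The most direct strategy is to prove $\ell(t)\le\lambda r(t)$ for each $t$. This reduces to finitely many linear constraints that do not mention the metric. They give short proofs for Random Dictatorship, Plurality Veto and Maximal Lotteries [CRWW24], and they suffice for the bound of $2.5$. The discussion section of [CRWW24] leaves their strength open.

> **Question.** What distortion can the simplified constraints certify? In particular, can they certify the optimal distortion?

We answer the second part in the negative. Let $1+2\lambda^\star$ be the optimal distortion. Let $\lambda^{\mathrm{lev}}$ be the least $\lambda$ for which every election has a lottery satisfying the simplified constraints.

**Theorem 1.** *We have*
$$\lambda^{\mathrm{lev}}\ \ge\ \frac{41}{58+84\ln(7/6)}\ >\ 0.5778,$$
*so $1+2\lambda^{\mathrm{lev}}>2.155$. A single election with $28$ voters and $46$ candidates already forces $1+2\lambda^{\mathrm{lev}}\ge 2.125$.*

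Since $1+2\lambda^\star\le 2.1248$ [CFH+26], it follows that $\lambda^{\mathrm{lev}}>\lambda^\star$. To our knowledge, the only earlier lower bound on $1+2\lambda^{\mathrm{lev}}$ was $2.1126$, inherited from the distortion problem itself. Theorem 1 shows that the bounds of [Sha26] and [CFH+26] are both out of reach of level-by-level arguments, even after changing the rule.

### 1.1 Our Techniques

**Certificates.** As in [CR22], we take a nonnegative combination of constraints under which every candidate is expensive. Their lower bound needs only constraints that single out one candidate. Ours uses nested sets.

**Two camps with partial supporters.** A constraint is given by a set $I$ and a member $i\in I$. It gets tighter with each voter who prefers $i$ to everything outside $I$, even if she ranks the rest of $I$ poorly. Our election has two camps, each an ordered chain of candidates. Most supporters of a camp rank its whole chain first. The others rank only a final segment first, and put the initial segment below all neutral candidates.

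The constraint for a whole chain, with its last member as $i$, then counts all of the camp's supporters. A lottery could exploit this by choosing the last member. We prevent that by giving small weights to the constraints for initial segments. The total price of these weights is the logarithmic term in Theorem 1.

### 1.2 Further Related Work

Pulyassary and Swamy [PS21] independently showed that distortion $2$ is unattainable. The upper bounds of [Sha26, CFH+26] use generalizations of stable lotteries [CJMW20, CRTW25], analyzed with potential functions. Those papers also prove lower bounds of $2.136$ and $2.1232$ for their respective families of rules. Theorem 1 instead restricts the analysis and allows every rule.

## 2 Preliminaries and Notation

**Elections.** An election has a finite set $C$ of candidates and a finite set of voters, each with a strict ranking $\succ_v$. Probabilities over $v$ refer to a uniformly random voter. For $I\subseteq C$, write $I^c=C\setminus I$. Following [CRWW24], $s_{I\succ j}$ is the fraction of voters who prefer every member of $I$ to $j$; it is $0$ if $j\in I$. Similarly, $s_{i\succ I^c}$ is the fraction who prefer $i$ to every member of $I^c$.

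**Metrics and distortion.** A pseudometric $d$ on the voters and candidates is *consistent* if $i\succ_v j$ implies $d(i,v)\le d(j,v)$. A lottery $p$ has distortion at most $1+2\lambda$ if, for every consistent $d$ and every candidate $i$,
$$\mathbb E_{v,\,j\sim p}\big[d(j,v)-d(i,v)\big]\le\lambda\,\mathbb E_v\big[2d(i,v)\big].$$

**Biased metrics.** We use the following fact.

**Fact 2** ([CR22]; see [CRWW24, Section 3 and Appendix D]). *For every election, every $i\in C$, and every $x\in\mathbb R_{\ge0}^C$ with $x_i=0$, there is a consistent pseudometric with*
$$2d(i,v)=\max_{j\succeq_v k}(x_j-x_k)\qquad\text{and}\qquad d(j,v)-d(i,v)=\min_{k:\,j\succeq_v k}x_k$$
*for all voters $v$ and candidates $j$. In particular, $i$ is optimal.*

## 3 The Simplified Constraints

A lottery $p$ satisfies the *simplified constraints* with parameter $\lambda$ if
$$\sum_{j\notin I}s_{I\succ j}\,p_j\ \le\ \lambda\,(1-s_{i\succ I^c})\qquad\text{for all } i\in I\subsetneq C. \tag{1}$$

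These are the constraints numbered (4) in [CRWW24]. Their integrated form, numbered (3) there, is equivalent. Integrating (1) gives it, and taking $x$ to be the indicator of $I^c$ recovers (1).

One might hope to do better with a level-by-level argument that uses the exact function $r(t)$. The next proposition rules this out.

**Proposition 3.** *For a lottery $p$ and $\lambda\ge0$, the following are equivalent.*

1. *$p$ satisfies (1).*
2. *For every consistent $d$, every $i\in C$, and every $t\ge0$,*
$$\Pr_{v,\,j\sim p}\big[d(j,v)-d(i,v)>t\big]\le\lambda\,\Pr_v\big[2d(i,v)>t\big].\tag{2}$$
3. *Inequality (2) holds for every $t\ge0$ and every biased metric with designated optimum $i$.*

*Proof.* Assume (1), fix $d$, $i$ and $t$, and let $I=\{k:d(k,i)\le t\}$. Suppose $d(j,v)-d(i,v)>t$. Then every $k\in I$ has $d(k,v)\le d(i,v)+t<d(j,v)$, so $v$ prefers all of $I$ to $j$. Hence the left side of (2) is at most $\sum_{j\notin I}s_{I\succ j}p_j$, and it is zero if $I=C$.

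If $v$ prefers some $k\notin I$ to $i$, then $t<d(k,i)\le d(k,v)+d(i,v)\le 2d(i,v)$. Hence the right side of (2) is at least $\lambda(1-s_{i\succ I^c})$. This proves that the first condition implies the second. The second trivially implies the third.

For the remaining implication, fix $i\in I\subsetneq C$. Let $d_{i,I}$ be the biased metric with $x_i=0$, with $x=1$ on $I\setminus\{i\}$, and with $x=2$ on $I^c$. By Fact 2, the quantities $d_{i,I}(j,v)-d_{i,I}(i,v)$ and $2d_{i,I}(i,v)$ lie in $\{0,1,2\}$, and
$$\begin{aligned}
d_{i,I}(j,v)-d_{i,I}(i,v)=2&\iff v\text{ prefers all of } I \text{ to } j,\\
2d_{i,I}(i,v)=2&\iff v\text{ prefers some member of } I^c \text{ to } i.
\end{aligned}\tag{3}$$
So (2) for $d_{i,I}$ at $t=1$ is exactly (1). ∎

Our lower bounds use weighted combinations of constraints. Given weights $w_{i,I}\ge0$, define the *charge* of a candidate $j$ and the *budget* by
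$$\operatorname{ch}(j)=\sum_{(i,I)}w_{i,I}\,s_{I\succ j},\qquad \operatorname{bud}=\sum_{(i,I)}w_{i,I}\,(1-s_{i\succ I^c}).$$
Summing (1) with these weights gives $\sum_j p_j\operatorname{ch}(j)\le\lambda\cdot\operatorname{bud}$. Thus, when the budget is positive, any lottery satisfying (1) has
$$\lambda\ \ge\ \frac{\min_j\operatorname{ch}(j)}{\operatorname{bud}}.\tag{4}$$

## 4 The Lower Bound

### 4.1 The Election

Fix integers $L,N\ge1$. The candidates are two chains $A=(a_0,\dots,a_L)$ and $B=(b_0,\dots,b_L)$, together with a neutral set $Z=\{z_1,\dots,z_N\}$. Write $A_{<u}=(a_0,\dots,a_{u-1})$ and $A_{\ge u}=(a_u,\dots,a_L)$, and similarly for $B$. Within any piece of a chain, all voters prefer smaller indices.

| Voters | Ranking | Fraction |
|---|---|---|
| Camp $A$, type $0$ | $A\succ Z\succ B$ | $5/14$ |
| Camp $A$, type $u$, for each $1\le u\le L$ | $A_{\ge u}\succ Z\succ A_{<u}\succ B$ | $1/(7L)$ |
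| Camp $B$, type $0$ | $B\succ Z\succ A$ | $5/14$ |
| Camp $B$, type $u$, for each $1\le u\le L$ | $B_{\ge u}\succ Z\succ B_{<u}\succ A$ | $1/(7L)$ |

In each row, half of the voters order $Z$ by increasing index and half by decreasing index. Each camp has mass $1/2$, and $28L$ voters realize the fractions exactly.

For $0\le h\le L$, let $F_h=h/(7L)$. This is the fraction of all voters who are in camp $A$ and have type in $\{1,\dots,h\}$.

### 4.2 The Weights

Define
$$W_h=\frac37\cdot\frac{F_h}{1-F_h}\quad(0\le h\le L),\qquad W_{L+1}=\frac27 .$$
Then $0=W_0<W_1<\dots<W_L=\frac1{14}<W_{L+1}$. We assign the following weights.

- For $0\le h\le L$, the constraint $(a_h,\{a_0,\dots,a_h\})$ has weight $w_h=W_{h+1}-W_h$. So does $(b_h,\{b_0,\dots,b_h\})$.
- Each constraint $(z,\{z\})$ with $z\in Z$ has weight $3/(7N)$.

The constraints of each chain have total weight $2/7$, and those with index below $h$ have total weight $W_h$. The neutral constraints have total weight $3/7$.

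The charge of $j$ is the average, over voters, of the total weight of the sets that the voter ranks entirely above $j$.

**Claim 4.** *Every candidate in $A\cup B$ has charge $41/98$.*

*Proof.* By symmetry it suffices to consider $a_h$. The sets from chain $A$ with index at least $h$ contain $a_h$, so they never contribute. There are four kinds of voters.

- Camp $B$ has mass $1/2$. All of $B$, $Z$ and $A_{<h}$ are above $a_h$, which contributes $\frac27+\frac37+W_h$.
- Type $0$ of camp $A$ has mass $5/14$. Only $A_{<h}$ is above $a_h$, which contributes $W_h$.
- Types $1\le u\le h$ of camp $A$ have mass $F_h$. They rank $Z$, $B$ and $a_0$ below $a_h$. Every set from chain $A$ contains $a_0$, so the contribution is $0$.
- Types $u>h$ of camp $A$ have mass $\frac17-F_h$. Both $Z$ and $A_{<h}$ are above $a_h$, while $B$ is below it. This contributes $\frac37+W_h$.

Adding these and using $(1-F_h)W_h=\frac37F_h$, we get
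$$\operatorname{ch}(a_h)=\frac12\cdot\frac57+\frac37\Big(\frac17-F_h\Big)+(1-F_h)W_h=\frac5{14}+\frac3{49}=\frac{41}{98}.\qquad\blacksquare$$

**Claim 5.** *Every candidate in $Z$ has charge $\frac{41}{98}-\frac{3}{14N}$.*

*Proof.* Fix $z\in Z$. The voters of type $0$ have total mass $5/7$. They rank one whole chain above $z$ and the other below it, which contributes $2/7$. All other voters rank both $a_0$ and $b_0$ below $z$, so no chain constraint contributes for them. Each other member of $Z$ is above $z$ for exactly half of the voters. Therefore
$$\operatorname{ch}(z)=\frac57\cdot\frac27+\frac{N-1}{2}\cdot\frac{3}{7N}=\frac{41}{98}-\frac3{14N}.\qquad\blacksquare$$

**Claim 6.** *The budget is $\frac57+\frac{2}{7L}\sum_{h=1}^{L}W_h$. As $L\to\infty$, it tends to $\frac{29+42\ln(7/6)}{49}$.*

*Proof.* No voter ranks a neutral candidate first, so the neutral constraints contribute $3/7$.

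A voter prefers $a_h$ to everything outside $\{a_0,\dots,a_h\}$ exactly when she is in camp $A$ and has type at most $h$. These voters have mass $\frac5{14}+F_h$, so the others have mass $\frac12+\frac{L-h}{7L}$. Summation by parts gives $\sum_{h=0}^L w_h(L-h)=\sum_{h=1}^L W_h$. Counting both chains,
$$\operatorname{bud}=\frac37+2\Big(\frac27\cdot\frac12+\frac1{7L}\sum_{h=1}^LW_h\Big)=\frac57+\frac2{7L}\sum_{h=1}^LW_h.$$
The last term is a Riemann sum, and it converges to
$$\frac67\int_0^{1/7}\frac{y}{1-y}\,dy=\frac67\Big(\ln\frac76-\frac17\Big).\qquad\blacksquare$$

*Proof of Theorem 1.* Apply (4) with Claims 4–6 and let $L,N\to\infty$. This gives
$$\lambda^{\mathrm{lev}}\ \ge\ \frac{41}{98}\cdot\frac{49}{29+42\ln(7/6)}=\frac{41}{58+84\ln(7/6)}=0.57788\ldots$$

For the finite example, take $L=1$ and $N=42$, which gives $28$ voters and $46$ candidates. The least charge is $\frac{41}{98}-\frac1{196}=\frac{81}{196}$. The budget is $\frac57+\frac1{49}=\frac{144}{196}$. Hence $\lambda\ge\frac9{16}$, that is, $1+2\lambda\ge2.125$. ∎

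### 4.3 Higher Moments

The obstruction does not depend on isolating one level. For $q\ge1$, let $\lambda_q$ be the least $\lambda$ such that every election has a lottery $p$ with
$$\mathbb E_{v,\,j\sim p}\big[(d(j,v)-d(i,v))_+^{\,q}\big]\le\lambda\,\mathbb E_v\big[(2d(i,v))^q\big]\tag{5}$$
for every consistent $d$ and every optimal $i$. Integrating (2) against $q\,t^{q-1}dt$ shows that $\lambda_q\le\lambda^{\mathrm{lev}}$.

**Theorem 7.** *For every $q\ge4$, we have $\lambda_q>0.564>\lambda^\star$. Moreover, $\liminf_{q\to\infty}\lambda_q>0.5778$.*

*Proof.* Apply (5) to the metric $d_{i,I}$ for each weighted constraint. By (3), the left side is at least $2^q\sum_j s_{I\succ j}p_j$. The expectation on the right is at most $1+(2^q-1)(1-s_{i\succ I^c})$.

The weights sum to $1$. Combining these inequalities and letting $L,N\to\infty$ therefore gives
$$\lambda_q\ \ge\ \frac{2^q\cdot\frac{41}{98}}{1+(2^q-1)\beta},\qquad\text{where }\beta=\frac{29+42\ln(7/6)}{49}=0.72396\ldots$$
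Since $\beta<1$, this bound increases with $q$. It equals $0.5644\ldots$ at $q=4$ and tends to the constant of Theorem 1. Finally, $\lambda^\star\le0.5624$ by [CFH+26]. ∎

## 5 Known Rules under the Simplified Constraints

### 5.1 Stable Lotteries

A lottery is a *stable $k$-lottery* if, for each candidate, a random voter prefers that candidate to all of $k$ independent draws with probability at most $1/(k+1)$. Ties between copies of a candidate are broken uniformly. For $k=2$ and $k=3$, these lotteries have distortion at most $7/3$ [CFH+26]. Level by level, they can be much worse.

**Proposition 8.** *Let $k\ge2$ and $\lambda<2$. Some three-candidate election has a stable $k$-lottery that violates (1).*

*Proof.* For a small rational $\varepsilon>0$, put
$$H=\frac{1-(1-\varepsilon)^{k+1}}{\varepsilon},\qquad \gamma=\frac{H-1}{H-\varepsilon^k},\qquad \eta=1-\gamma+\gamma\varepsilon^k-\frac1{k+1}.$$
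Since $H=(k+1)(1-k\varepsilon/2)+O(\varepsilon^2)$ and $k\ge2$, we have
$$\gamma=\frac{k}{k+1}+O(\varepsilon),\qquad \eta=\frac{k\varepsilon}{2(k+1)}+O(\varepsilon^2).$$
Let a $\gamma$ fraction of the voters rank $b\succ a\succ c$, an $\eta$ fraction rank $c\succ b\succ a$, and the rest rank $a\succ c\succ b$. Take $p_c=\varepsilon$ and $p_b=1-\varepsilon$.

Candidate $c$ beats $k$ draws with probability $\frac{\gamma\varepsilon^k+(1-\gamma)H}{k+1}=\frac1{k+1}$. By exchangeability, the $p$-average of these winning probabilities is $\frac1{k+1}$, so $b$ has the same value. Candidate $a$ wins with probability $\gamma\varepsilon^k+1-\gamma-\eta=\frac1{k+1}$. Thus $p$ is a stable $k$-lottery.

Constraint (1) for $i=a$ and $I=\{a,b\}$ reads $\gamma\varepsilon\le\lambda\eta$. As $\varepsilon\to0$, the ratio $\gamma\varepsilon/\eta$ tends to $2$. ∎

### 5.2 Maximal Lotteries Mixed with a Veto Lottery

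The next rule and its bound are due to Frank [Fra26] and Ye [Ye26]. We include the calculation only to record that it satisfies (1).

**Proposition 9.** *We have $\lambda^{\mathrm{lev}}\le3/4$.*

*Proof.* Fix $i\in I\subsetneq C$ and let $r=1-s_{i\succ I^c}$. For a maximal lottery $p$, Theorem 1 of [CRWW24], applied to $d_{i,I}$ at $t=1$, gives
$$\sum_{j\notin I}s_{I\succ j}p_j\le\tfrac12\,p(I^c)\le r.$$
So the left side of (1) is at most $\min(\frac12,r)$ for this lottery.

For the veto lottery, start the score $\sigma_j(\tau)$ of each candidate at its share of first-place votes. At each time $\tau\in[0,1)$, each of the $n$ voters lowers, at rate $1/n$, the score of her least favorite candidate with positive score. The total score is $1-\tau$, so $p_j=2\int_0^1\sigma_j(\tau)\,d\tau$ is a lottery.

Let $S=\sum_{j\notin I}\sigma_j$, and note that $S(0)\le r$. Suppose $j\notin I$ has positive score. Then every voter who prefers all of $I$ to $j$ is lowering a score outside $I$, so $-S'\ge s_{I\succ j}$. It follows that
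$$\sum_{j\notin I}s_{I\succ j}p_j\le-2\int_0^1 SS'\,d\tau=S(0)^2\le r^2.$$
For the equal mixture of the two lotteries, the left side of (1) is at most $\frac12\big(\min(\frac12,r)+r^2\big)$. This is at most $\frac34r$ for all $r\in[0,1]$. ∎

## 6 Discussion

We have shown that $1+2\lambda^\star\le2.1248<2.155<1+2\lambda^{\mathrm{lev}}\le2.5$. Several questions remain.

- The optimal distortion is still unknown. Theorem 1 shows that a tight upper bound must combine different levels of the same metric. Our certificate does not improve the lower bound of [CR22], because it ignores the levels $t<1$ of the metrics $d_{i,I}$, which the true objective counts.
- What is $\lambda^{\mathrm{lev}}$? By Proposition 3 it is the best possible tail guarantee, and it bounds all moments at once. Proposition 8 suggests that attaining it will require rules other than stable $k$-lotteries.
- Is $\lambda_q>\lambda^\star$ for every $q>1$?
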